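\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Varieties of large volume without holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n\ge3$ we construct simply connected varieties of general
type with no holomorphic forms, all of whose subvarieties through a very
general point have arbitrarily large volume. Hence the large volume theorems
for pluricanonical systems have no analogue for the canonical system, even when
all fibrations by varieties of small volume are excluded.
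\end{abstract}

\section{Introduction.}

Let $X$ be a smooth complex projective variety of general type and dimension
$n$. Write $P_m=h^0(X,\OO_X(mK_X))$ and $p_g=P_1$, and let $\phi_m$ be the
$m$-canonical map. By Hacon--M$^{\rm c}$Kernan \cite{HM}, Takayama \cite{Tak}
and Tsuji \cite{Tsu}, $\phi_m$ is birational once $m$ exceeds a constant
depending only on $n$. Much smaller values of $m$ suffice when the volume is
large. Todorov \cite{Tod} proved that a threefold of large volume has $P_2>0$
and a birational $5$-canonical map. This was developed by Di Biagio \cite{DB},
M.~Chen--Z.~Jiang \cite{CJ1}, M.~Chen--H.~Liu \cite{CL} and
C.~Jiang--Z.~Liu \cite{JL}.

These results share a principle: for $m\ge2$, the only obstruction to the good
behaviour of $|mK_X|$ is a subvariety of small volume through a very general
point. Let us say that $X$ is \emph{$M$-large} if every subvariety of positive
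dimension through a very general point, including $X$ itself, has volume
greater than $M$. Such an $X$ has no rational fibration whose general fibre has
volume at most $M$. If $M$ is large in terms of $n$, the method of cutting down
log canonical centres shows that $\phi_m$ is birational for all $m\ge2$.

That method says nothing about $m=1$, but there is evidence that the principle
should extend to this case. On a surface, the Bogomolov--Miyaoka--Yau
inequality gives $p_g\ge\frac19\vol(X)-1$. If a threefold has a Gorenstein
minimal model, Miyaoka's inequality \cite{Miy} gives
$\vol(X)\le72\chi(\omega_X)$. These inequalities fail for general threefolds
(cf.\ \cite{EL}, \cite{Hac}, \cite{CH}). However, the standard examples with
$p_g=0$ and large volume are special in one of two ways.
\begin{itemize}
\item The product of a curve with a fixed surface with $p_g=0$ has a fibration
of bounded volume.
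\item The quotient of a product of three hyperelliptic curves by the diagonal
involution has many holomorphic $2$-forms. It also has a double cover, \'etale
in codimension one, with many canonical sections.
\end{itemize}
One may therefore ask whether an $M$-large variety must carry holomorphic forms
of some positive degree when $M\gg0$, at least after such a cover. This would
be a converse to the theorem of Chen and Jiang \cite{CJ2} that many holomorphic
forms force large volume. We show that the answer is no in every dimension
$n\ge3$.

\begin{teo}\label{main1}
Let $n\ge3$ and $M>0$. There is an $M$-large smooth projective $n$-fold $X$ of
general type such that:
\begin{description}
\item[(1)] $H^0(X,\Omega^k_X)=0$ for all $k>0$;
\item[(2)] $X$ and the smooth locus of its canonical model are simply
connected;
\item[(3)] $\mathrm{CH}_0(X)=\ZZ$.
\end{description}
Moreover, there is an $M$-large threefold satisfying \emph{(1)} whose canonical
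model is $\QQ$-factorial of Picard number one.
\end{teo}

These examples are not isolated. The ratio $p_g/\vol$ has no gap above zero.

\begin{teo}\label{main2}
Let $n\ge3$ and $0\le\rho\le\frac1{2\cdot n!}$. There is a sequence of simply
connected smooth projective $n$-folds $X_j$ of general type such that $X_j$ is
$j$-large, $H^0(X_j,\Omega^k_{X_j})=0$ for $0<k<n$, and
$$
\lim_{j\to\infty}\frac{p_g(X_j)}{\vol(X_j)}=\rho .
$$
\end{teo}

Thus the range $m\ge2$ in the large volume principle is optimal. No bound of
Miyaoka--Yau type for the volume in terms of the numbers $h^0(\Omega^k_X)$ can
hold, even among $M$-large varieties. The hypothesis $n\ge3$ is necessary, and
for $n=3$ the minimal models in Theorem \ref{main1} cannot be Gorenstein, by
the inequalities recalled above.

The scope of the paper is limited. The construction is elementary and its
conclusion is negative. We do not improve the known bounds for $m\ge2$, and we
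do not classify the $M$-large varieties with $p_g=0$. Our examples are covers
of bounded degree of unirational varieties, and we do not know whether there
are examples of unbounded covering gonality.

The idea of the proof is as follows. We use covers with group $(\ZZ/2)^2$, as
in the example of Ein and Lazarsfeld \cite{EL}, which is the closest earlier
construction. The base is a product of three projective spaces, and the $i$-th
branch divisor has large degree on the $i$-th factor and degree one on the
other two. The canonical class involves the sum of all three branch divisors,
so it is very positive in every direction. Each non-trivial eigensheaf of the
cover involves only two of them. It therefore has degree $-1$ on one factor,
and has no cohomology at all. The singularities, which lie over the triple
intersection, are terminal and so cost no volume.

\section{Preliminaries.}

\subsection{Notation.}

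We work over $\CC$. A \emph{very general} point is a point outside a suitable
countable union of proper closed subsets. Throughout, $n\ge3$ and
$$
Y=\PP^{n-2}\times\PP^1\times\PP^1 .
$$
Divisor classes on $Y$ are denoted by their tridegrees, so
$K_Y=(1-n,-2,-2)$. We put $H=(1,1,1)$. Whenever the indices $i,j,k$ label the
branch divisors of a cover, $\{i,j,k\}=\{1,2,3\}$.

We use the Reid--Tai criterion (cf.\ \cite{Reid}). Let
$\Gamma\subset\mathrm{GL}_n(\CC)$ be a finite group without reflections. If
$g\in\Gamma$ has eigenvalues $\exp(2\pi\sqrt{-1}\,a_l)$ with $0\le a_l<1$, its
\emph{age} is $\sum a_l$. Then $\CC^n/\Gamma$ is canonical (resp.\ terminal) if
and only if every $g\ne1$ has age at least $1$ (resp.\ greater than $1$).

\subsection{Volumes.}

\begin{defin}
The \emph{volume} of a projective variety $V$ of dimension $r$ is
$$
\vol(V)=\limsup_{m\to\infty}\frac{r!\,h^0(W,\OO_W(mK_W))}{m^r},
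$$
where $W$ is any smooth projective model of $V$.
\end{defin}

The next lemma is well known. We recall the argument.

\begin{lem}\label{sub}
Let $Z$ be a projective variety with canonical singularities and $K_Z$ ample.
If $V\subset Z$ is a subvariety of dimension $r>0$ through a very general
point, then $\vol(V)\ge K_Z^r\cdot V$.
\end{lem}

\begin{proof}
Let $\mu:X\to Z$ be a resolution. Then $K_X-\mu^*K_Z$ is effective and
exceptional. The subvarieties of $X$ are parametrized by countably many
varieties. After stratifying these, we may assume that each parameter space $T$
is smooth and that the family over it has a simultaneous resolution
$\mathcal W\to T$. We remove from $X$ the exceptional locus of $\mu$, the
closures of the images of the non-dominant families, and the closures of the
sets of critical values of the dominant maps $\mathcal W\to X$.

Let the strict transform of $V$ pass through a remaining point, and let
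$g:W\to X$ be its resolution in the family. Then $\mathcal W\to X$ is
submersive at a general point of $W$. Hence $\dim X-r$ suitable tangent vectors
to $T$ give sections of the normal sheaf of $g$ that form a basis at the
generic point. Wedging them with $\bigwedge^r dg$ gives a non-zero section of
$K_W-g^*K_X$. Therefore $K_W-g^*\mu^*K_Z$ is $\QQ$-linearly equivalent to an
effective divisor, and $\vol(V)\ge(g^*\mu^*K_Z)^r=K_Z^r\cdot V$.
\end{proof}

\subsection{Bidouble covers.}

We recall the construction of covers with group $G=(\ZZ/2)^2$ (cf.\
\cite{Cat}, \cite{Par}). Let $D_i=\{f_i=0\}$, $i=1,2,3$, be smooth divisors on
$Y$ whose tridegrees have positive odd entries. Assume that $D=D_1+D_2+D_3$ has
simple normal crossings, and define $L_i$ by $2L_i=D_j+D_k$. With $u_i$ the
fibre coordinate of $L_i$, the equations
\begin{equation}\label{eqs}
u_i^2=f_jf_k,\qquad u_ju_k=f_iu_i
\end{equation}
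define an irreducible $G$-cover $\pi:Z\to Y$ with
$$
\pi_*\OO_Z=\OO_Y\oplus\OO_Y(-L_1)\oplus\OO_Y(-L_2)\oplus\OO_Y(-L_3).
$$
We denote by $\sigma_i\in G$ the involution fixing $u_i$.

\begin{lem}\label{cover}
The variety $Z$ has terminal quotient singularities, and
$2K_Z\sim\pi^*(2K_Y+D)$. If $X\to Z$ is a resolution, then for all $p>0$
$$
h^0(X,\Omega^p_X)=\sum_{i=1}^3h^p(Y,\OO_Y(-L_i)).
$$
\end{lem}

\begin{proof}
Locally on $Y$, consider the cover given by $w_i^2=f_i$ for $i=1,2,3$. It is
smooth because $D$ has simple normal crossings. Its quotient by the involution
$w\mapsto-w$ is $Z$, with $u_i=w_jw_k$. The involution acts freely except over
$D_1\cap D_2\cap D_3$, where the quotient is locally
$$
(\CC^3/\pm1)\times\CC^{n-3}.
$$
The age is $3/2$, so $Z$ is terminal. The map $\pi$ has ramification index two
over each $D_i$, and the Hurwitz formula gives $2K_Z$. Quotient singularities
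are rational, so Hodge symmetry gives
$h^0(X,\Omega_X^p)=h^p(X,\OO_X)=h^p(Y,\pi_*\OO_Z)$. Finally
$h^p(Y,\OO_Y)=0$ for $p>0$.
\end{proof}

For the fundamental group we need a special case of a theorem of Nori.

\begin{teo}\label{nori}
\emph{(cf.\ \cite{Nori}, Proposition 3.27)} Let $S$ be a simply connected
smooth projective surface. Let $C\subset S$ be a simple normal crossing curve
all of whose components have positive self-intersection. Then
$\pi_1(S\smallsetminus C)$ is abelian.
\end{teo}

\begin{lem}\label{top}
The smooth locus of $Z$ and every resolution of $Z$ are simply connected.
Moreover $\pi^*:H^2(Y,\QQ)\to H^2(Z,\QQ)$ is an isomorphism.
\end{lem}

\begin{proof}
Put $U=Y\smallsetminus D$, and let $S$ be the intersection of $n-2$ general
members of $|H|$. By the Lefschetz theorems, $S$ is simply connected and
$\pi_1(S\cap U)\to\pi_1(U)$ is onto. By Theorem \ref{nori}, the group
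$A=\pi_1(U)$ is abelian. Since $Y$ is simply connected, $A$ is generated by the
meridians $\gamma_i$ of the $D_i$.

A general fibre of the projection of $Y$ to its first two factors is a $\PP^1$
meeting each $D_i$ transversally in an odd number of points. Hence
$\gamma_1+\gamma_2+\gamma_3\in2A$, and $A/2A$ has order at most four. The
monodromy $A\to G$ is onto, so its kernel $\pi_1(\pi^{-1}(U))$ equals $2A$. This
group is generated by the loops $2\gamma_i$. They are meridians of the
ramification divisors, so they become trivial in $Z_{\rm reg}$. Now
$\pi^{-1}(U)$ is a dense open subset of $Z_{\rm reg}$, so its fundamental group
surjects onto that of $Z_{\rm reg}$. Thus $Z_{\rm reg}$ is simply connected.
The same then holds for a resolution containing $Z_{\rm reg}$, and so for every
resolution.

Decomposing under $G$, we have
$\pi_*\QQ_Z=\QQ_Y\oplus\bigoplus_i(\iota_i)_!\mathbb L_i$. Here $\iota_i$ is
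the inclusion of $U_i=Y\smallsetminus(D_j\cup D_k)$ and $\mathbb L_i$ is a
local system of rank one on $U_i$. Each $U_i$ is smooth and affine of dimension
$n\ge3$. Therefore $H^2_c(U_i,\mathbb L_i)=0$, which proves the last assertion.
\end{proof}

\section{Proof of Theorem 1.1.}

We introduce a family with two parameters, which serves for both theorems. Let
$d$ and $e$ be odd integers with $d\ge2n-3$ and $1\le e\le d$. Take smooth
divisors
$$
D_1\in|(d,e,e)|,\qquad D_2\in|(1,d+1-e,1)|,\qquad D_3\in|(1,1,d+1-e)|
$$
whose sum has simple normal crossings. General members have this property. Let
$Z_{d,e}$ be the associated cover, and let $X_{d,e}$ be a $G$-equivariant
resolution of it.

\begin{lem}\label{inv}
The variety $X=X_{d,e}$ is of general type, with canonical model $Z=Z_{d,e}$.
We have $H^0(X,\Omega_X^p)=0$ for $0<p<n$, and
\begin{eqnarray*}
p_g(X)&=&\frac{(d-1)(e-1)}2\binom{(d-1)/2}{n-2},\\
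\vol(X)&=&2^{2-n}\,n(n-1)\,(d+4-2n)^{n-2}(d-2)^2 .
\end{eqnarray*}
If $M\ge1$ and $d>2M+2n-4$, then $X$ is $M$-large.
\end{lem}

\begin{proof}
We have $D=(d+2)H$, so by Lemma \ref{cover}
$$
2K_Z\sim\pi^*(d+4-2n,\;d-2,\;d-2).
$$
This class is ample and $Z$ is terminal, so $Z$ is the canonical model of $X$.
The formula for the volume follows from $\deg\pi=4$ and
$(a,b,c)^n=n(n-1)a^{n-2}bc$.

The eigensheaves are given by
$$
L_1=\Big(1,\tfrac{d+2-e}2,\tfrac{d+2-e}2\Big),\quad
L_2=\Big(\tfrac{d+1}2,\tfrac{e+1}2,\tfrac{d+1}2\Big),\quad
L_3=\Big(\tfrac{d+1}2,\tfrac{d+1}2,\tfrac{e+1}2\Big).
$$
For $a,l\ge1$, the sheaf $\OO_{\PP^a}(-l)$ has cohomology only in degree $a$,
where its dimension is $\binom{l-1}a$. By the K\"unneth formula, $\OO_Y(-L_1)$
has no cohomology. Each of $\OO_Y(-L_2)$ and $\OO_Y(-L_3)$ has cohomology only
in degree $n$, of dimension $\frac14(d-1)(e-1)\binom{(d-1)/2}{n-2}$. Lemma
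\ref{cover} now gives the numbers $h^0(X,\Omega^p_X)$.

Put $t=(d+4-2n)/2$. The class $K_Z-t\pi^*H$ is nef and $\pi^*H$ is an ample
Cartier divisor. So every subvariety $V\subset Z$ of dimension $r>0$ satisfies
\begin{equation}\label{deg}
K_Z^r\cdot V\ge t^r\,(\pi^*H)^r\cdot V\ge t^r .
\end{equation}
If $t>M\ge1$, then $X$ is $M$-large by Lemma \ref{sub}.
\end{proof}

\indent\emph{Proof of Theorem \ref{main1}.} We may assume that $M\ge1$. Take
$e=1$ and $d>2M+2n-4$, and write $X=X_{d,1}$ and $Z=Z_{d,1}$. The branch
divisors have tridegrees
$$
(d,1,1),\qquad(1,d,1),\qquad(1,1,d).
$$
By Lemma \ref{inv}, $X$ is $M$-large and satisfies (1). Lemma \ref{top} gives
(2).

\begin{claim}
We have $\mathrm{CH}_0(X)=\ZZ$.
\end{claim}

\indent\emph{Proof of the Claim.} The quotient $Z/\sigma_i$ is the double cover
$u_i^2=f_jf_k$ of $Y$. Let $F$ be the function field of the product of the
$j$-th and $k$-th factors of $Y$. Over $F$, the polynomials $f_j$ and $f_k$ are
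linear forms in the coordinates of the $i$-th factor. They are independent,
since $D_j$ and $D_k$ are distinct irreducible divisors. Thus $u_i^2=f_jf_k$ is
a quadric of rank three over $F$, with a smooth $F$-point at which $u_i=f_j=0$
and $f_k\neq0$. It follows that $Z/\sigma_i$ is a rational variety. So is
$Z/G=Y$.

Let $z$ be a zero-cycle of degree zero on $X$. We may move it into any given
dense open subset. Then $z+\sigma_iz$ is the pull-back of a zero-cycle of
degree zero on a smooth model of $Z/\sigma_i$, so it is rationally trivial. In
the same way $\sum_{g\in G}gz$ is rationally trivial. Hence
$$
2z=\sum_{i=1}^3(z+\sigma_iz)-\sum_{g\in G}gz=0
\qquad\textrm{in }\mathrm{CH}_0(X).
$$
The group of classes of degree zero is generated by images of Jacobians of
curves, so it is divisible. Being killed by $2$, it vanishes. \qed

\medskip
It remains to produce threefolds of Picard number one. Let $n=3$, so that
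$Y=(\PP^1)^3$, and put $\tau(x_1,x_2,x_3)=(x_2,x_3,x_1)$. The fixed locus of
$\tau$ is the small diagonal $\Delta\cong\PP^1$. For a form $f$ of tridegree
$(d,1,1)$, set
$$
f_1=f,\qquad f_2=\tau^*f,\qquad f_3=(\tau^2)^*f .
$$
These forms have the required tridegrees.

\begin{claim}
For general $f$, the divisors $D_i=\{f_i=0\}$ are smooth and their sum has
simple normal crossings.
\end{claim}

\indent\emph{Proof of the Claim.} Let $x\notin\Delta$. Its orbit consists of
three distinct points, whose first coordinates are not all equal. Fix one of
these points, $P$. Among the other two there is a point $P'$ whose first
coordinate differs from that of $P$. Call the third point $P''$. There is a
form of tridegree $(1,0,0)$ vanishing at $P'$ but not at $P$. Since $(d-1,1,1)$
is very ample, there is a form of that tridegree vanishing at $P''$ but not at
$P$. Taking products, we see that the orbit imposes independent conditions on
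$|(d,1,1)|$.

So $f\mapsto(f_1(x),f_2(x),f_3(x))$ is surjective for every $x\notin\Delta$. By
generic smoothness, for general $f$ every intersection of some of the $D_i$ is
smooth of the expected codimension away from $\Delta$.

Now let $x\in\Delta$, and use the same affine coordinate on the three factors.
The $f_i$ all take the same value at $x$. If $df_1(x)=(a,b,c)$, then $df_2(x)$
and $df_3(x)$ are its cyclic shifts. The three differentials are independent
unless $a^3+b^3+c^3=3abc$. As $(d,1,1)$ is very ample, this equation and
$f(x)=0$ together define a set of forms of codimension two. Since
$\dim\Delta=1$, a general $f$ satisfies both at no point of $\Delta$. \qed

\medskip
Build $Z=Z_{d,1}$ from these divisors. By (\ref{eqs}), permuting the $u_i$
cyclically lifts $\tau$ to an automorphism of $Z$ of order three. Let
$Z'=Z/\langle\tau\rangle$. A fixed point of $\tau$ on $Z$ lies over a point
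$x\in\Delta$, and there are two cases.

\medskip
\emph{Case I - $x\notin D$.} The map $\pi$ is \'etale over $x$. So $Z'$ is
locally the quotient of $\CC^3$ by the cyclic permutations of the coordinates.
Both non-trivial permutations have age $0+\frac13+\frac23=1$.

\medskip
\emph{Case II - $x\in D_1\cap D_2\cap D_3$.} In the coordinates $w_i$ of Lemma
\ref{cover}, $Z'$ is locally the quotient of $\CC^3$ by the group of order six
generated by $-1$ and the cyclic permutations. The elements of order three have
age $1$, and $-1$ has age $\frac32$. The elements of order six have age
$\frac12+\frac56+\frac16=\frac32$.

\medskip
Hence $Z'$ has canonical quotient singularities, and in particular it is
$\QQ$-factorial. The map $q:Z\to Z'$ is \'etale in codimension one, so
$K_Z=q^*K_{Z'}$ and $K_{Z'}$ is ample. Thus $Z'$ is the canonical model of any
resolution $X'$ of $Z'$. Holomorphic forms on $X'$ pull back injectively to
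$X$, so $X'$ satisfies (1). By Lemma \ref{top},
$$
H^2(Z',\QQ)=H^2(Z,\QQ)^\tau=H^2(Y,\QQ)^\tau=\QQ\cdot H,
$$
and so $Z'$ has Picard number one.

Finally, let $V'\subset Z'$ be a subvariety of dimension $r>0$, and let $V$ be
a component of $q^{-1}(V')$. The map $V\to V'$ has degree at most three, so
(\ref{deg}) gives
$$
K_{Z'}^r\cdot V'\ge\frac13\Big(\frac{d-2}2\Big)^r .
$$
By Lemma \ref{sub}, $X'$ is $M$-large as soon as $d>6M+2$. \qed

\medskip
For $n=3$ the invariants are simple. The threefold $Z_{d,1}$ has volume
$3(d-2)^3$, and its singularities are $D_1D_2D_3=d^3+3d+2$ points of type
$\frac12(1,1,1)$. Its quotient $Z'$ has volume $(d-2)^3$.

\section{Proof of Theorem 1.2.}

We now let $e$ grow with $d$. By Lemma \ref{inv}, this changes the geometric
genus but not the volume.

\medskip
\indent\emph{Proof of Theorem \ref{main2}.} Put $s=2\cdot n!\,\rho$, so that
$0\le s\le1$. Choose odd integers $d_j>2j+2n-4$ and odd integers $e_j$ with
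$1\le e_j\le d_j$ and $e_j/d_j\to s$. Let $X_j=X_{d_j,e_j}$. By Lemma
\ref{top}, $X_j$ is simply connected. By Lemma \ref{inv}, it is $j$-large and
has no holomorphic $k$-forms for $0<k<n$. The same lemma gives
$$
\frac{\vol(X_j)}{(d_j/2)^n}\longrightarrow4n(n-1),
\qquad
\frac{p_g(X_j)}{(d_j/2)^n}\longrightarrow\frac{2s}{(n-2)!}.
$$
Therefore $p_g(X_j)/\vol(X_j)$ tends to $s/(2\cdot n!)=\rho$. \qed

\end{document}
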